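\documentclass[10pt,oneside,a4paper]{article}

\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Maximal Distance Sum of 5 Points on a Sphere:\\ an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hou and Shao proved, by a long computation in interval arithmetic, that the
triangular bipyramid is the only distribution of 5 points on a sphere with
maximal distance sum. We give a short proof of this theorem that needs no
computer. An affine dependence among the points determines ten weights, and
the inequality of arithmetic and geometric means reduces the problem to a
bound for the sum of their reciprocals. This bound follows from two averaging
steps and an estimate in one variable.
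\end{abstract}

\section{Introduction}

The question of how to spread finitely many points over a sphere goes back
to Thomson's model of the atom, and exact answers are known in only a few
cases. For points $X_n=(x_1,\ldots,x_n)$ on the unit sphere
$S^{m-1}\subset\mathbb{R}^m$, put
\begin{equation}
V(X_n,m,\lambda)=\sum_{1\le i<j\le n}|x_i-x_j|^\lambda .
\end{equation}
One asks for the minimum of $V$ when $\lambda<0$, and for its maximum when
$\lambda>0$. The limiting case $\lambda=0$, called the logarithmic problem,
asks for the largest product of the distances.

For $\lambda=1$, L. Fejes T\'oth \cite{toth} solved the cases $m=2$ and
$n=m+1$. K. B. Stolarsky \cite{stolarsky} showed that the points of a maximal
distribution on $S^2$ are well separated. J. Berman and K. Hanes \cite{berman}
gave a necessary condition for a maximum, and found candidates numerically
for $5\le n\le10$.

For 5 points on $S^2$, P. D. Dragnev, D. A. Legg and D. W. Townsend \cite{dlt}
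solved the logarithmic problem. Dragnev and O. R. Musin \cite{dm} extended
this to $m+2$ points on $S^{m-1}$ by classifying the stationary
configurations. A. Tumanov \cite{tumanov} treated a potential that is quadratic
in the squared distance. These proofs need no computer, but they do not cover
the distance sum. That case was settled by X. Hou and J. Shao \cite{hs}, who
used interval Hessian matrices and a subdivision of a 7-dimensional domain
that took about nine days of computation. R. E. Schwartz solved the cases
$\lambda=-1,-2$ in \cite{schwartz1}, and a range of exponents including
$0<\lambda<2$ in \cite{schwartz2}. This gives a second proof for $\lambda=1$,
through interpolation by polynomial potentials and again a large computer
search.

In this paper we prove the theorem of Hou and Shao, including uniqueness, by
hand. We know of no earlier proof that avoids a computer, and we use none of
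the results above.

The idea is as follows. In the classical argument for the regular simplex,
each distance is bounded by a linear function of its square, and the squares
are summed. For 5 points this bound is attained only in $\mathbb{R}^4$. To
make use of the fact that the points lie in $\mathbb{R}^3$, we let the linear
functions depend on an affine dependence among the points, taken as in Radon's
theorem \cite{radon}. The points then drop out, and an inequality for the
coefficients of the dependence remains. We prove it by the familiar device of
replacing two variables with their mean.

\section{Mathematical description of the problem}

\subsection{Bipyramid distribution}

Let $X=(x_1,\ldots,x_5)$ consist of unit vectors in $\mathbb{R}^3$, not
necessarily distinct, and write
\[
d_{ij}=|x_i-x_j|,\qquad f(X)=\sum_{1\le i<j\le5}d_{ij}.
\]
We call $X$ a \emph{bipyramid distribution} if two of its points are antipodal
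and the other three form an equilateral triangle on the equator between them.
Such a distribution has one distance $2$, three distances $\sqrt3$ and six
distances $\sqrt2$. Its distance sum is therefore
\begin{equation}
M=2+3\sqrt3+6\sqrt2 .
\end{equation}

\subsection{Inequality form}

\begin{theorem}[Hou and Shao]\label{th:main}
Any 5 points on $S^2$ satisfy $f(X)\le M$. Equality holds if and only if $X$
is a bipyramid distribution.
\end{theorem}

The proof has three steps.
\begin{enumerate}
\item We show that $f(X)\le M/2+g(a)$, where $g$ is an explicit rational
function and $a$ is a point of a 3-dimensional domain $\mathcal{D}$
(Proposition \ref{prop:reduction}).
\item We prove $g\le M/2$ on a line segment $\mathcal{L}\subset\mathcal{D}$
(Proposition \ref{prop:segment}).
\item We move any point of $\mathcal{D}$ into $\mathcal{L}$ without decreasing
$g$ (Propositions \ref{prop:first} and \ref{prop:second}).
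\end{enumerate}

\section{Affine dependence and verification domain}

\subsection{The domain}

Let $\mathcal{D}$ be the set of all $a=(a_1,a_2;a_3,a_4,a_5)$ with
\[
a_1,\ldots,a_5\ge0,\qquad a_1+a_2=1,\qquad a_3+a_4+a_5=1 .
\]
On the sphere, Radon's theorem takes the following form.

\begin{proposition}\label{prop:radon}
The 5 points can be numbered so that, for some $a\in\mathcal{D}$,
\begin{equation}\label{eq:radon}
a_1x_1+a_2x_2=a_3x_3+a_4x_4+a_5x_5 .
\end{equation}
\end{proposition}

\begin{proof}
The five vectors $(x_i,1)\in\mathbb{R}^4$ are linearly dependent. Hence there
are numbers $c_i$, not all zero, with $\sum c_i=0$ and $\sum c_ix_i=0$.
Changing all signs if necessary, we may assume that either one or two of the
$c_i$ are positive.

If two are positive, number them $c_1,c_2$, scale so that $c_1+c_2=1$, and
take $a_i=|c_i|$. If only one is positive, say $c_1$, then $x_1$ is a convex
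combination of the other points. Taking the inner product with $x_1$ shows
that one of them equals $x_1$. Call it $x_3$, and take $a=(1,0;1,0,0)$.
\end{proof}

\subsection{Weights}

Define the constants
\begin{equation}
p=\frac54,\qquad q=\frac{2}{\sqrt3}+\frac19,\qquad r=\sqrt2-\frac16 .
\end{equation}
They satisfy
\begin{equation}\label{eq:constants}
1.247<r<p<1.265<q<1.27 .
\end{equation}
For $a\in\mathcal{D}$, assign to the ten pairs of points the weights
\begin{equation}
\begin{aligned}
w_{12}&=p-a_1a_2,\\
w_{jk}&=q-a_ja_k &&(3\le j<k\le5),\\
w_{ij}&=r+a_ia_j &&(i=1,2,\quad j=3,4,5).
\end{aligned}
\end{equation}
The subtracted products are at most $1/4$, so every weight is at least $1$.
Put
\begin{equation}
g(a)=\sum_{1\le i<j\le5}\frac1{w_{ij}} .
\end{equation}

A bipyramid with poles $x_1,x_2$ satisfies \eqref{eq:radon} with
$a_{bp}=(\frac12,\frac12;\frac13,\frac13,\frac13)$. The constants are chosen
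so that its weights are $w_{ij}=2/d_{ij}$, namely $1$, $2/\sqrt3$ and
$\sqrt2$. In particular, $g(a_{bp})=M/2$.

\begin{proposition}\label{prop:reduction}
Suppose that \eqref{eq:radon} holds with $a\in\mathcal{D}$, and let
$y=x_1+x_2$ and $z=x_3+x_4+x_5$. Then
\begin{equation}\label{eq:reduction}
f(X)\le\frac M2+g(a)-\frac{p-r}{4}\left(|y|^2+|z|^2\right).
\end{equation}
\end{proposition}

\begin{proof}
Let $c=(a_1,a_2,-a_3,-a_4,-a_5)$. Since $d_{ij}^2=2-2\,x_i\cdot x_j$, we have
\[
\sum_{i<j}c_ic_jd_{ij}^2=\Big(\sum_i c_i\Big)^2-\Big|\sum_i c_ix_i\Big|^2=0 .
\]
Each weight $w_{ij}$ is one of $p,q,r$ minus $c_ic_j$, so the terms involving
$a$ cancel from $\sum w_{ij}d_{ij}^2$. Using $4p+9q+12r=2M$ and $q>p$, we get
\begin{align*}
\sum_{i<j}w_{ij}d_{ij}^2
&=p\,(4-|y|^2)+q\,(9-|z|^2)+r\,(12-2\,y\cdot z)\\
&=2M-r|y+z|^2-(p-r)|y|^2-(q-r)|z|^2\\
&\le 2M-(p-r)\left(|y|^2+|z|^2\right).
\end{align*}
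The inequality of arithmetic and geometric means gives
$d_{ij}\le\frac14w_{ij}d_{ij}^2+1/w_{ij}$. Summing over the ten pairs proves
\eqref{eq:reduction}.
\end{proof}

It remains to verify that $g\le M/2$ on $\mathcal{D}$.

\section{Domain joining the bipyramid and pyramid distributions}

Let $\mathcal{L}$ be the segment formed by the points
\[
a(t)=\left(\tfrac12,\tfrac12;\ \tfrac13+t,\ \tfrac13+t,\ \tfrac13-2t\right),
\qquad 0\le t\le\tfrac16 .
\]
The end $t=0$ is $a_{bp}$. The end $t=\frac16$ corresponds to a pyramid with a
square base, whose diagonals $x_1x_2$ and $x_3x_4$ have a common midpoint.

\begin{proposition}\label{prop:segment}
We have $g\le M/2$ on $\mathcal{L}$.
\end{proposition}

\begin{proof}
Write each weight at $a(t)$ as $A+h$, where $A$ is its value at $t=0$. The
weight $w_{12}$ is constant, and the others are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
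\text{weights}&A&h\\ \hline
w_{34}&2/\sqrt3&-t(\frac23+t)\\
w_{35},\ w_{45}&2/\sqrt3&t(\frac13+2t)\\
w_{13},\ w_{14},\ w_{23},\ w_{24}&\sqrt2&t/2\\
w_{15},\ w_{25}&\sqrt2&-t
\end{array}
\]
Apply to each of them the identity
\[
\frac1{A+h}-\frac1A=-\frac h{A^2}+\frac{h^2}{A^2(A+h)} .
\]
The increments $h$ of the first three weights add up to $3t^2$, and those of
the last six add up to $0$. Hence
\[
g(a(t))-\frac M2=t^2\left[-\frac94
+\frac{3(\frac23+t)^2}{4w_{34}}
+\frac{3(\frac13+2t)^2}{2w_{35}}
+\frac1{2w_{13}}+\frac1{w_{15}}\right].
\]
We use $t\le\frac16$ in the numerators. In the denominators we use
$w_{34}\ge q-\frac14$, $w_{35}\ge2/\sqrt3$, $w_{13}\ge\sqrt2$ and
$w_{15}\ge r$. By \eqref{eq:constants}, the four positive terms in the bracket
then add up to at most
\[
\frac{25}{48(q-\frac14)}+\frac1{\sqrt3}+\frac1{2\sqrt2}+\frac1r
<0.514+0.578+0.354+0.802=2.248 .
\]
This is less than $\frac94$, so the bracket is negative.
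\end{proof}

\section{Other points of the domain}

Both averaging steps rest on the identity
\begin{equation}\label{eq:average}
\frac1{A+h}+\frac1{A-h}-\frac2A=\frac{2h^2}{A(A+h)(A-h)} .
\end{equation}

\begin{proposition}\label{prop:first}
Let $a\in\mathcal{D}$ and $a'=(\frac12,\frac12;a_3,a_4,a_5)$. Then
$g(a)\le g(a')$.
\end{proposition}

\begin{proof}
Write $a_1=\frac12+u$ and $a_2=\frac12-u$, where $|u|\le\frac12$. Then
$w_{12}=1+u^2$. Applying \eqref{eq:average} to the pairs $(w_{1j},w_{2j})$, we
obtain
\[
g(a)-g(a')=u^2\left[-\frac1{1+u^2}
+\sum_{j=3}^5\frac{2a_j^2}{(r+\frac12a_j)\,w_{1j}w_{2j}}\right].
\]
Here $w_{1j}w_{2j}\ge r(r+a_j)\ge r(r+1)a_j$. So the $j$-th summand is at most
$2a_j/(r^2(r+1))$, and this is at most $\frac23a_j$ because $r>\frac65$. The
bracket is therefore at most $-\frac45+\frac23<0$.
\end{proof}

\begin{proposition}\label{prop:second}
Let $a'=(\frac12,\frac12;a_3,a_4,a_5)\in\mathcal{D}$ with
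$a_3\ge a_4\ge a_5$. Put $s=\frac12(a_3+a_4)$ and
$a''=(\frac12,\frac12;s,s,a_5)$. Then $a''\in\mathcal{L}$ and
$g(a')\le g(a'')$.
\end{proposition}

\begin{proof}
Since $0\le a_5\le\frac13$, we have $\frac13\le s\le\frac12$, and so
$a''=a(s-\frac13)\in\mathcal{L}$. Write $a_3=s+v$ and $a_4=s-v$, and let
$w_{ij}$ be the weights at $a'$. Then $w_{34}=q-s^2+v^2$. Applying
\eqref{eq:average} to the pair $(w_{35},w_{45})$, and to the two equal pairs
$(w_{13},w_{14})$ and $(w_{23},w_{24})$, we obtain
\begin{align*}
g(a')-g(a'')=v^2\bigg[&-\frac1{(q-s^2)\,w_{34}}
+\frac{2a_5^2}{(q-sa_5)\,w_{35}w_{45}}\\
&+\frac1{(r+\frac12s)\,w_{13}w_{14}}\bigg].
\end{align*}
The first denominator is at most $(q-\frac19)q<1.16\cdot1.27<\frac32$. Each
factor of the second is at least $q-\frac14>1$. The third is at least
$\sqrt2\cdot\sqrt2\cdot r>\frac{12}5$, because $a_3\ge s\ge\frac13$. The
bracket is therefore at most
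\[
-\frac23+\frac29+\frac5{12}=-\frac1{36}<0 . \qedhere
\]
\end{proof}

\section{Conclusion}

\begin{proof}[Proof of Theorem \ref{th:main}]
Number the points and choose $a$ as in Proposition \ref{prop:radon}. After
permuting the last three points, we may assume $a_3\ge a_4\ge a_5$.
Propositions \ref{prop:first}, \ref{prop:second} and \ref{prop:segment} give
\[
g(a)\le g(a')\le g(a'')\le\frac M2 .
\]
Since $p>r$, Proposition \ref{prop:reduction} now yields
\[
f(X)\le M-\frac{p-r}{4}\left(|x_1+x_2|^2+|x_3+x_4+x_5|^2\right)\le M .
\]

Suppose that $f(X)=M$. Then $x_2=-x_1$ and $x_3+x_4+x_5=0$. It follows that
$d_{12}=2$ and $d_{34}=d_{35}=d_{45}=\sqrt3$, so the other six distances add up
to $6\sqrt2$. For $j=3,4,5$ we have $d_{1j}^2+d_{2j}^2=4$. Hence
$d_{1j}+d_{2j}\le2\sqrt2$, with equality only if $x_j\cdot x_1=0$. Equality
must hold for all three values of $j$, so $X$ is a bipyramid distribution.
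Conversely, every bipyramid distribution has distance sum $M$.
\end{proof}

\end{document}
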